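\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\def\longbox#1{\parbox{0.85\textwidth}{#1}}

\title{Long monotone paths in polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every 3-dimensional polytope with $n$ vertices has a
path on $\Omega(\log n)$ vertices along which some linear function
increases. This removes a factor of $\log\log n$ from a bound of
Chazelle, Edelsbrunner and Guibas, and matches a construction of
Dumitrescu, Rote and T\'oth. We also construct simplicial 3-polytopes
of bounded degree whose monotone paths all have $O(\log n)$ vertices,
improving on $O(\log^2 n)$. The guaranteed size of a monotone path is
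therefore $\Theta(\log n)$, with or without a bound on the degree. We
deduce that in any dimension $d\ge 3$, a polytope with $n$ vertices
has a monotone path on $\Omega((\log n)^{1/(d-2)})$ vertices.
\end{abstract}

\section{Introduction}

A path in the graph of a polytope is \emph{monotone} if some linear
function increases strictly along it. These are the paths that the
simplex method can follow. A polygon has a monotone path through more
than half of its vertices. In dimension three a large polytope must
still contain a long monotone path, but the right order of magnitude
is much smaller and has remained undetermined.

\begin{problem}\label{pb}
What is the largest $f(n)$ such that every $3$-polytope with $n$
vertices has a monotone path on $f(n)$ vertices? What is the answer
for polytopes of bounded degree?
\end{problem}

The known lower bound comes from \emph{shadows}, that is, projections
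onto a plane, since a monotone path of a shadow lifts to a monotone
path of the polytope. The work of Chazelle, Edelsbrunner and Guibas
\cite{CEG} shows that every 3-polytope with $n$ vertices has a shadow
with $\Omega(\frac{\log n}{\log\log n})$ vertices, and that this is
tight; see Lagarias, Luo and Padrol \cite{LLP} for a full account.
Hence $f(n)=\Omega(\frac{\log n}{\log\log n})$, and shadows alone
cannot give more. In dimension $d$, a theorem of T\'oth \cite{T} on
lines stabbing convex subdivisions gives in the same way a monotone
path on $\Omega((\frac{\log n}{\log\log n})^{1/(d-2)})$ vertices.

Dumitrescu, Rote and T\'oth \cite{DRT} studied monotone paths directly.
For subdivisions of the plane into $n$ convex faces, boundedly many of
them unbounded, they showed that the answer is
$\Theta(\frac{\log n}{\log\log n})$. For Problem~\ref{pb} they gave
two constructions of simplicial 3-polytopes. In the first the degree is
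unbounded and monotone paths have $O(\log n)$ vertices. In the second
the degree is bounded and monotone paths have $O(\log^2 n)$ vertices,
against an easy lower bound of $\Omega(\log n)$. Thus a gap remained in
both parts of the problem.

We will close both gaps. We prove that $f(n)\ge\frac19\log n$, so
polytopes behave differently from plane subdivisions, and monotone
paths behave differently from shadows. In fact, for all but $\sqrt n$
of the vertices $v$, \emph{every} generic linear function maximized at
$v$ has a monotone path of logarithmic size. We then construct
simplicial 3-polytopes of maximum degree at most 11, and also simple
polytopes, in which all monotone paths have $O(\log n)$ vertices.
Finally, we remove the factor $\log\log n$ from the lower bound in
every dimension.

Our approach comes from the work of Esperet, Lemoine and Maffray
\cite{ELM}, who removed a factor of $\log\log n$ from the lower bound
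for induced paths in 3-connected planar graphs. We use two of their
ideas. First, a long branch of a decomposition tree need not come from
a single path: it is enough to share it among a bounded number of paths
and keep the longest. Second, the tree can be weighted so that a node
of large degree pays for its own branching. We apply these ideas to a
decomposition into vertical slabs of the kind used in \cite{CEG}. Each
branch is shared among five monotone paths. Two of them come from a
shadow and pay for its depth. The other three are disjoint paths as in
the theorem of Holt and Klee \cite{HK}, and they pay for its weights.

The following terminology is used throughout. A \emph{$d$-polytope} is
the convex hull of a finite set that affinely spans $\R^d$. It is
\emph{simplicial} if its facets are simplices, and \emph{simple} if its
vertices have degree $d$. The \emph{size} of a path counts its
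vertices. A linear function $w$ is \emph{generic} if it takes distinct
values on the vertices, and a path is \emph{$w$-monotone} if $w$
increases strictly along it. If $w$ is generic, then in every face,
each vertex starts a $w$-monotone path of that face ending at the
vertex of the face where $w$ is largest (see \cite[Chapter 3]{Z}). All
logarithms are binary.

\section{Monotone paths in $3$-polytopes}

We start with the classical parametric simplex path, in the form that
we need. The lemma holds in any dimension.

\begin{lemma}\label{lem:ray}
Let $P$ be a polytope, let $w$ be a generic linear function maximized
at the vertex $v$, and let $g$ be any linear function. There is a
$w$-monotone path $Q$ ending at $v$ such that:
\begin{itemize}
\item[(i)] any two consecutive vertices of $Q$ both maximize
$w+\lambda g$ over $P$, for some $\lambda\ge0$;
\item[(ii)] the first vertex of $Q$ maximizes $w+\lambda g$ for all
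large $\lambda$;
\item[(iii)] $Q$ contains every vertex that maximizes $w+\lambda g$ for
more than one $\lambda\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
The affine functions $\lambda\mapsto w(u)+\lambda g(u)$, for the
vertices $u$ of $P$, are pairwise distinct. Hence there are
$0<\lambda_1<\dots<\lambda_k$ (possibly $k=0$) such that, on the
successive open intervals of $(0,\infty)$ that they delimit, the
maximum is attained by single vertices $v=u_0,u_1,\dots,u_k$. Let $F_i$
be the face maximizing $w+\lambda_ig$. Among the vertices of $F_i$, the
vertex $u_{i-1}$ has the smallest value of $g$, and hence the largest
value of $w$. So $F_i$ contains a $w$-monotone path from $u_i$ to
$u_{i-1}$. Let $Q$ be the concatenation of these paths.
\end{proof}

Now let $P$ be a 3-polytope. Choose coordinates so that the second
coordinate is generic, and call it the \emph{height} $h$. Let $b_0$ and
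$t_0$ be the lowest and the highest vertex. To a point
$p=(x,y)\in\R^2$ we associate the function
$w_p(u)=\langle(x,y,1),u\rangle$. The \emph{cell} of a vertex $u$ is
the closed convex set
\[
C(u)=\{p\in\R^2 \mid u \text{ maximizes } w_p \text{ over } P\}.
\]
Let $I(u)$ be the projection of $C(u)$ on the $x$-axis. It is an
interval, possibly empty or unbounded.

\begin{lemma}\label{lem:cells}
The cells have the following properties:
\begin{itemize}
\item[(i)] If $x$ is interior to $I(u)$, then the vertical line with
abscissa $x$ meets $C(u)$ in more than one point.
\item[(ii)] If $p\in C(u)$ and $p'\in C(u')$ lie on one vertical line
and $h(u)<h(u')$, then $p$ is not above $p'$.
\item[(iii)] $I(b_0)=I(t_0)=\R$.
\end{itemize}
\end{lemma}

\begin{proof}
The linear functions maximized at $u$ form a convex cone that is the
closure of its interior. So a nonempty cell has nonempty interior, and
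(i) follows by convexity. For (ii), write $p=(x,y)$ and $p'=(x,y')$.
Adding $w_p(u)\ge w_p(u')$ and $w_{p'}(u')\ge w_{p'}(u)$ gives
$(y'-y)(h(u')-h(u))\ge0$. For (iii), fix $x$ and let $y\to\pm\infty$.
\end{proof}

Suppose that $w_p$ is generic and maximized at $v$. An \emph{approach}
to $p$ is a $w_p$-monotone path that starts at a vertex with an
unbounded cell, ends at $v$, and in which consecutive vertices have
intersecting cells. Holt and Klee \cite{HK} proved that a $d$-polytope
has $d$ internally disjoint monotone paths from the minimum to the
maximum of a generic function. We need the following variant.

\begin{lemma}\label{lem:three}
Let $w_p$ be generic and maximized at $v$. There are three approaches
to $p$, not necessarily distinct, such that for any two vertices other
than $v$, one of the three approaches avoids both.
\end{lemma}

\begin{proof}
If $C(v)$ is unbounded, take the one-vertex path three times.
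Otherwise, form a digraph on the vertices of $P$ from the edges whose
ends have intersecting cells, oriented by increasing $w_p$. Add a new
vertex $s$ with an arc to each vertex whose cell is unbounded. There is
no arc from $s$ to $v$, and the directed paths from $s$ to $v$
correspond to the approaches to $p$.

Let $a,a'$ be vertices of $P$ other than $v$. The affine functions
$q\mapsto w_q(a)-w_q(v)$ and $q\mapsto w_q(a')-w_q(v)$ are negative at
$p$. The directions in which one such function increases form an open
half-plane or the empty set. So there is a nonzero direction
$(r_1,r_2)$ in which neither increases, and the ray from $p$ in this
direction misses $C(a)\cup C(a')$. Apply Lemma~\ref{lem:ray} with
$w=w_p$ and $g(u)=\langle(r_1,r_2,0),u\rangle$. We obtain an approach
to $p$ all of whose cells meet the ray, so it avoids $a$ and $a'$. By
Menger's theorem, the digraph has three internally disjoint directed
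paths from $s$ to $v$, and these give the required approaches.
\end{proof}

Say that a vertex $v$ is \emph{$m$-shallow} if some generic linear
function $w$ is maximized at $v$ and has no $w$-monotone path of size
greater than $m$.

\begin{theorem}\label{thm:shallow}
For every integer $m\ge1$, a $3$-polytope has at most $2^{9m}$ vertices
that are $m$-shallow.
\end{theorem}

\begin{proof}
For each $m$-shallow vertex of the polytope $P$, choose a function as
in the definition. A small perturbation of this function does not
change the order of the vertices, so we may assume that its third
coefficient is nonzero. After reflecting the third coordinate if
necessary, this coefficient is positive for at least half of the
$m$-shallow vertices. Let $V$ be the set of these vertices, with $b_0$
and $t_0$ removed. After scaling, the function chosen for $v\in V$ is
$w_{p(v)}$, for some point $p(v)\in C(v)$ with abscissa $x(v)$.
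Perturbing again, we may assume that the numbers $x(v)$ are distinct
and that none of them is an endpoint of an interval $I(u)$.

We say that a vertex $u$ \emph{covers} $v\in V$ if $x(v)\in I(u)$. For
nonempty $S\subseteq V$, let $J(S)$ be the smallest interval containing
$x(v)$ for all $v\in S$. A \emph{window} is a triple $(S,b,t)$, where
$S\subseteq V$ is nonempty and $b,t$ are vertices such that every
$v\in S$ is covered by both $b$ and $t$ and satisfies $h(b)<h(v)<h(t)$.
Note that $J(S)$ then lies in the interior of $I(b)\cap I(t)$. A vertex
$u$ is \emph{inner} for this window if $h(b)<h(u)<h(t)$ and $I(u)$
meets $J(S)$. Every member of $S$ is inner and covers itself.

Fix a window $(S,b,t)$. For $v\in S$, let $\ell(v)$ be the least number
of inner vertices needed to cover all $v'\in S$ with $x(v')\le x(v)$.
Define $r(v)$ in the same way, with $x(v')\ge x(v)$. Partition $S$ into
the \emph{classes}
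\[
L_j=\{v\in S\mid \ell(v)=j\le r(v)\},\qquad
R_j=\{v\in S\mid r(v)=j<\ell(v)\}\qquad(j\ge1).
\]
The \emph{weight} of $L_j$ and of $R_j$ is $j-1$. Our first claim is:
\begin{equation}\label{c:pivot}
\longbox{For each nonempty class, some inner vertex covers all of its
members.}
\end{equation}
By symmetry it suffices to treat $L_j$. Let $v$ and $v'$ be its
leftmost and rightmost members, and take $j$ inner vertices covering
all the members of $S$ up to $v'$. Since $\ell(v)=j$, each of them
covers a member of $S$ with abscissa at most $x(v)$. One of them also
covers $v'$, so its interval contains $[x(v),x(v')]$. This proves
(\ref{c:pivot}).

\medskip

The next claim is the reason for using approaches.
\begin{equation}\label{c:side}
\longbox{Let $v\in S$, and let $Q$ be an approach to $p(v)$ that avoids
$b$ and $t$. Then the inner vertices of $Q$ cover all $v'\in S$ with
$x(v')\le x(v)$, or they cover all $v'\in S$ with $x(v')\ge x(v)$.}
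\end{equation}
List the vertices of $Q$ backwards as $v=u_0,u_1,\dots,u_e$. Let
$q_0=p(v)$, and choose $q_i\in C(u_{i-1})\cap C(u_i)$ for $1\le i\le e$.
The unbounded closed convex set $C(u_e)$ contains a ray starting at
$q_e$. Consider the polygonal curve $q_0q_1\cdots q_e$ continued by this
ray. Its piece starting at $q_i$ lies in $C(u_i)$. Follow the curve from
$q_0$, and stop when the abscissa first equals an endpoint of $J(S)$.

We show by induction that $u_i$ is inner whenever $q_i$ is reached.
This is clear for $i=0$. For $i\ge1$, the abscissa of $q_i$ lies in
$I(u_i)\cap J(S)$, so only the height of $u_i$ has to be checked.
Suppose that $h(u_i)>h(t)$. Since $h(u_{i-1})<h(t)$ and $q_i$ lies in
both $C(u_{i-1})$ and $C(u_i)$, Lemma~\ref{lem:cells}~(ii) shows that no
point of $C(t)$ on the vertical line through $q_i$ is above or below
$q_i$. This contradicts Lemma~\ref{lem:cells}~(i). The case
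$h(u_i)<h(b)$ is symmetric, and $u_i\notin\{b,t\}$. So $u_i$ is inner.

If we never stop, then $u_e$ is inner and the final ray is vertical,
with abscissa in $J(S)$. By Lemma~\ref{lem:cells}~(ii) this ray lies
between a point of $C(b)$ and a point of $C(t)$, which is impossible.
So the curve reaches an endpoint of $J(S)$ within the cells of inner
vertices of $Q$. This proves (\ref{c:side}).

\medskip

We deduce that such an approach pays for the weight of a class.
\begin{equation}\label{c:pay}
\longbox{Let $v$ and $Q$ be as in (\ref{c:side}), and let $K$ be the
class of $v$. The number of inner vertices $u$ of $Q$ with
$I(u)\cap J(K)=\emptyset$ is at least the weight of $K$.}
\end{equation}
Let the weight be $j-1$, so that $\ell\ge j$ and $r\ge j$ on $K$.
Suppose that the first outcome of (\ref{c:side}) holds; the second is
symmetric. Let $v'$ be the leftmost member of $K$. The inner vertices of
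$Q$ cover all the members of $S$ up to $v'$. Among those whose interval
meets $J(K)$, keep only one whose interval extends furthest to the left.
All the members of $S$ up to $v'$ remain covered, because each of these
intervals contains a point that is at least $x(v')$. So at least
$\ell(v')\ge j$ vertices remain, and all but one of them have an
interval disjoint from $J(K)$. This proves (\ref{c:pay}).

\medskip

We can now define the decomposition tree. We may assume that
$V\ne\emptyset$. The root is $(V,b_0,t_0)$, which is a window by
Lemma~\ref{lem:cells}~(iii). For each nonempty class $K$ of a node
$(S,b,t)$, fix an inner vertex $z$ as in (\ref{c:pivot}), and call it
the \emph{pivot} of $K$. Let $K^+$ and $K^-$ consist of the members of
$K$ that are strictly higher and strictly lower than $z$. The children
of $(S,b,t)$ are the windows $(K^+,z,t)$ and $(K^-,b,z)$, over all
classes $K$, whenever their first entry is nonempty.

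Fix $v\in V$. The nodes whose first entry contains $v$ form a path
$W_1,\dots,W_k$ from the root. Write $W_i=(S_i,b_i,t_i)$, let $K_i$ be
the class of $v$ in $W_i$, let $j_i-1$ be its weight, and let $z_i$ be
its pivot. For $i<k$ the vertex $z_i$ is $b_{i+1}$ or $t_{i+1}$, and all
later pivots have heights strictly between those of $b_{i+1}$ and
$t_{i+1}$. So the pivots are distinct, the path is indeed finite, and
$z_k=v$. We claim that:
\begin{equation}\label{c:branch}
k\le 2m-1\qquad\text{and}\qquad \sum_{i=1}^k(j_i-1)\le 3m.
\end{equation}
Each $z_i$ covers $v$. By Lemma~\ref{lem:cells}~(i), its cell meets one
of the two vertical rays from $p(v)$ in more than one point. By
Lemma~\ref{lem:ray} with $g=h$ and $g=-h$, all the pivots lie on two
$w_{p(v)}$-monotone paths ending at $v$. Hence $k\le2m-1$.

Next, fix three approaches to $p(v)$ as in Lemma~\ref{lem:three}. Their
union has at most $3m$ vertices. For each $i$, one of them avoids $b_i$
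and $t_i$. By (\ref{c:pay}), it contains $j_i-1$ vertices that are inner
for $W_i$ and whose intervals miss $J(K_i)$. None of these vertices is
inner for a later window $W_{i'}$, since $J(S_{i'})\subseteq J(K_i)$.
So the sets obtained for different values of $i$ are disjoint, and
(\ref{c:branch}) follows.

\medskip

It remains to count. For each $i\le k$, record the number $j_i$, whether
$K_i$ is $L_{j_i}$ or $R_{j_i}$, and, if $i<k$, whether $v$ lies in
$K_i^+$ or in $K_i^-$. This record determines $W_1,K_1,\dots,W_k,K_k$,
and hence the pivot $z_k=v$. By (\ref{c:branch}), the number of records
of length $k$ is at most $4^k\binom{3m+k}{k}\le8^{m+k}$. Therefore
\[
|V|\le\sum_{k=1}^{2m-1}8^{m+k}<\tfrac17\,2^{9m},
\]
and the number of $m$-shallow vertices is at most $2(|V|+2)\le2^{9m}$.
\end{proof}

If no monotone path has size greater than $m$, then every vertex is
$m$-shallow. This gives the lower bound for Problem~\ref{pb}.

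\begin{corollary}\label{co:main}
Every $3$-polytope with $n$ vertices has a monotone path of size at
least $\frac19\log n$.
\end{corollary}

Taking $m=\lfloor\frac1{18}\log n\rfloor$ instead, we see that the
choice of the function hardly matters.

\begin{corollary}
In a $3$-polytope with $n$ vertices, all but at most $\sqrt n$ vertices
$v$ have the following property: every generic linear function $w$
maximized at $v$ has a $w$-monotone path of size greater than
$\frac1{18}\log n$.
\end{corollary}

By the first construction of \cite{DRT}, Corollary~\ref{co:main} is
tight apart from the constant, and so $f(n)=\Theta(\log n)$. The next
section shows that it stays tight when the degree is bounded.

\section{Monotone paths in polytopes of bounded degree}

Our polytopes are built from a maximal outerplanar graph and its weak
dual. The outerplanar graph is a bounded-degree variant of the examples
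of Arocha and Valencia \cite{AV}, which also serve as extremal examples
in \cite{ELM}.

An \emph{ordered triangulation} is a plane graph on $\{1,\dots,m\}$
obtained from the triangle $123$ by adding each vertex $i\ge4$, in turn,
in the outer face, and joining it to the two ends of an edge of the
current outer cycle. The $m-3$ edges that are not on the final outer
cycle are the \emph{diagonals}. The \emph{weak dual} is the tree whose
nodes are the $m-2$ bounded faces, two of them being adjacent if they
share a diagonal.

\begin{lemma}\label{lem:outer}
For every $m\ge3$ there is an ordered triangulation $H$ on $m$ vertices,
with maximum degree at most $6$, in which every path with increasing
labels has size at most $3\log m+3$, and whose weak dual has no path of
size greater than $6\log m+1$.
\end{lemma}

\begin{proof}
Start with the triangle $123$, and call the edges $13$ and $23$
\emph{active}. In one round, we process each active edge $ab$ as
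follows. We add a vertex $p$ joined to $a,b$, then a vertex $q$ joined
to $p,b$, and then a vertex $r$ joined to $p,q$. The edges $pr$ and $rq$
are active in the next round. We stop as soon as there are $m$ vertices.

An end of an active edge gains at most two neighbors when this edge is
processed. So $p,q,r$ have final degrees at most $6,5,6$, and the three
initial vertices have degree at most $6$. Round $i$ adds $3\cdot2^i$
vertices if it is completed, so the number $R$ of rounds started is at
most $\log m$. Triples added in the same round have no edges between
them, so a path with increasing labels uses at most three vertices from
each round. Finally, every bounded face is at distance at most $3R$
from $123$ in the weak dual.
\end{proof}

A point is \emph{beyond} a facet of a polytope if the plane of the facet
strictly separates it from the interior of the polytope, and
\emph{beneath} the facet if it lies strictly on the other side. We use
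the beneath-beyond theorem \cite[Section 5.2]{G} in the following form.
Let $P$ be a simplicial 3-polytope, and let $x\notin P$ lie on no facet
plane. Then the facets of the convex hull of $P$ and $x$ are the facets
of $P$ that $x$ is beneath, together with the triangles spanned by $x$
and an edge that lies in exactly one facet that $x$ is beyond.

\begin{lemma}\label{lem:split}
Let $u$ be a vertex of a simplicial $3$-polytope $P$, and let $a,b$ be
two neighbors of $u$. They divide the cycle of neighbors of $u$ into two
paths; let $A$ be one of them. There are points $u'$ arbitrarily close
to $u$ such that the facets of the convex hull of $P$ and $u'$ are
obtained from those of $P$ by replacing $uxy$ with $u'xy$ for each edge
$xy$ of $A$, and adding $uu'a$ and $uu'b$.
\end{lemma}

\begin{proof}
The outer normals of the facets containing $u$ span the extreme rays of
a pointed 3-dimensional cone, in the cyclic order of these facets. Any
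set of consecutive vertices of a convex polygon can be strictly
separated from the others by a line. So there is a vector $e$ whose
scalar product is positive with the normals of the facets $uxy$, for
$xy$ an edge of $A$, and negative with the other normals at $u$. For
small $\varepsilon>0$, the point $u'=u+\varepsilon e$ is beyond these
facets $uxy$ and beneath all other facets of $P$. Now apply the
beneath-beyond theorem.
\end{proof}

\begin{theorem}\label{thm:upper}
For every $n\ge4$ there is a simplicial $3$-polytope with $n$ vertices
and maximum degree at most $11$ in which every monotone path has size at
most $36\log n+23$.
\end{theorem}

\begin{proof}
Let $m=\lceil n/2\rceil+1$, and let $H$ be given by
Lemma~\ref{lem:outer}. Choose distinct unit vectors $y_1,\dots,y_m$ with
third coordinate $1/2$, placed around their circle in the order of the
outer cycle of $H$. Any three of them are linearly independent. By
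compactness, there is $\delta\in(0,1)$ such that:
\begin{equation}\label{c:delta}
\longbox{Every linear function $w$ of norm $1$ satisfies
$|w(y_i)|\ge\delta$ for all but at most two indices $i$.}
\end{equation}

We choose points $x_i=\rho_iy_i$ one after another, with $\rho_1=1$ and
$0<\rho_{i}<\delta\rho_{i-1}$. The points $0,x_1,x_2,x_3$ span a
tetrahedron. Let $i\ge4$, and let $a,b$ be the two earlier neighbors of
$i$ in $H$. On the circle, $y_i$ lies between the vectors $y_a$ and
$y_b$, which are consecutive among $y_1,\dots,y_{i-1}$. So $x_i$ is
beyond the facet $0x_ax_b$ of the current polytope and beneath its other
facets containing $0$. If $\rho_i$ is small enough, $x_i$ is also
beneath all the facets that do not contain $0$. In the end we obtain a
simplicial polytope whose graph consists of a copy of $H$ on
$x_1,\dots,x_m$ and the vertex $0$. The cycle of neighbors of $0$ is the
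outer cycle of $H$.

We now split the vertex $0$ along the diagonals of $H$, one at a time.
The diagonals used so far divide the interior of the outer cycle into
\emph{regions}. We maintain a simplicial polytope with the following
properties:
\begin{itemize}
\item Its vertices are $x_1,\dots,x_m$, which induce $H$, and one vertex
$u_F$ for each region $F$.
\item The cycle of neighbors of $u_F$ is the boundary cycle of $F$, with
$u_{F'}$ inserted into each side that $F$ shares with another region
$F'$.
\item Each $u_F$ has norm less than $\delta\rho_m$.
\end{itemize}
Initially there is a single region, whose vertex is $0$. To use a
diagonal $ab$ inside a region $F$, apply Lemma~\ref{lem:split} to $u_F$,
$x_a$ and $x_b$, with the new point close enough to $u_F$. The vertex
$u_F$ and the new vertex represent the two parts of $F$, and the three
properties are preserved.

We use all the diagonals if $n$ is even, and all but one if $n$ is odd.
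The resulting polytope $P$ has $m+(m-2)$ or $m+(m-3)$ vertices, which is
$n$ in both cases. Each $x_i$ has at most six neighbors in $H$ and lies
on at most five regions, and each $u_F$ has degree at most $8$. The
vertices $u_F$ induce a tree $T$, which is the weak dual of $H$ with at
most one edge contracted.

Let $Q$ be a $w$-monotone path of $P$, where $w$ has norm $1$. Call
$x_i$ \emph{regular} if $|w(y_i)|\ge\delta$. For a regular vertex we
have $|w(x_i)|\ge\delta\rho_i$, and therefore:
\begin{equation}\label{c:scale}
\longbox{If $x_i$ is regular, then $|w(x_i)|>|w(x_j)|$ for all $j>i$,
and $|w(x_i)|>|w(u_F)|$ for all regions $F$.}
\end{equation}
By (\ref{c:delta}), deleting the vertices $x_i$ that are not regular
removes at most two vertices from $Q$ and leaves at most three subpaths.
By (\ref{c:scale}), each subpath consists of three consecutive parts,
any of which may be empty. First come vertices $x_i$ with $w(x_i)<0$,
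in increasing order of $i$. Then comes a path of $T$. Last come vertices
$x_i$ with $w(x_i)>0$, in decreasing order of $i$. By
Lemma~\ref{lem:outer}, each subpath has size at most $12\log m+7$. Since
$m\le n$, the path $Q$ has size at most $36\log n+23$.
\end{proof}

Truncations and products give simple examples in every dimension.

\begin{corollary}\label{co:simple}
For all $d\ge3$ and $n\ge4$, there is a simple $d$-polytope with
$2^{d-3}(6n-12)$ vertices in which every monotone path has size
$O(d+\log n)$.
\end{corollary}

\begin{proof}
Cut off every vertex of the polytope $P$ of Theorem~\ref{thm:upper} by
a plane close to it. The result is a simple 3-polytope $P'$ with $6n-12$
vertices, in which each vertex of $P$ has become a polygon with at most
$11$ vertices. Every edge of $P'$ outside these polygons is part of an
edge of $P$. So the polygons visited by a $w$-monotone path of $P'$
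correspond, in order, to a $w$-monotone path of $P$, and the path of
$P'$ is at most $11$ times larger. Finally, consider
$P'\times[0,1]^{d-3}$. A monotone path of this polytope projects to a
monotone path of $P'$, and it changes each of the last $d-3$ coordinates
at most once.
\end{proof}

These bounds are tight in every fixed dimension. Indeed, if a polytope
with $n$ vertices has maximum degree $\Delta$ and no monotone path of
size greater than $m$, then every vertex is at distance less than $m$
from the maximum of a generic function, so $n\le\Delta^m$.

\section{Monotone paths in higher dimension}

We now extend Corollary~\ref{co:main} by induction on the dimension. The
induction step follows the argument of T\'oth \cite{T} for stabbing
lines, and the gain comes from the base case.

\begin{lemma}\label{lem:proj}
Let $\pi$ be the orthogonal projection along a nonzero vector $e$, and
let $P$ be a polytope. If $\pi(P)$ has a monotone path of size $m$, then
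$P$ has a monotone path of size at least $m$.
\end{lemma}

\begin{proof}
Lift each vertex of $\pi(P)$ to the \emph{top} of its fiber in $P$, that
is, to the point of the fiber furthest in direction $e$. This point is a
vertex of $P$. The preimage of an edge of $\pi(P)$ is an edge or a
polygonal face of $P$. In both cases its upper boundary is a path
between the lifts of the two ends, and it projects bijectively onto the
edge. So a $w$-monotone path of $\pi(P)$ lifts to a
$(w\circ\pi)$-monotone path of $P$.
\end{proof}

\begin{theorem}\label{thm:dim}
For every $d\ge3$, every $d$-polytope with $n$ vertices has a monotone
path of size at least $\frac19(\log n)^{1/(d-2)}$.
\end{theorem}

\begin{proof}
Let $P$ be a $d$-polytope with $n$ vertices, and let $m$ be the largest
size of a monotone path of $P$. We prove that $\log n\le(9m)^{d-2}$ by
induction on $d$. The case $d=3$ is Corollary~\ref{co:main}, so let
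$d\ge4$ and put $N=2^{(9m)^{d-3}}$.

Fix a generic linear function $h$. For vertices $b,t$ with $h(b)<h(t)$,
let $\pi_{bt}$ be the projection along $t-b$, and let $Z(b,t)$ be the
set of the tops of the fibers over the vertices of $\pi_{bt}(P)$. By
Lemma~\ref{lem:proj} and the induction hypothesis, $|Z(b,t)|\le N$.

For each vertex $v$, choose a generic function $w_v$ maximized at $v$.
For each pair $b,t$ there is a unique $\lambda^*$ such that
$w_v+\lambda^*h$ takes the same value at $b$ and $t$, and this function
factors through $\pi_{bt}$. By choosing $w_v$ outside finitely many
hyperplanes, we may assume that it is generic on $\pi_{bt}(P)$ for every
pair. Let $L_v$ be the set of vertices that are the unique maximizer of
$w_v+\lambda h$ for some real $\lambda$. This set contains $v$ and the
two vertices where $h$ is extreme. By Lemma~\ref{lem:ray} with
$g=\pm h$, we have $|L_v|\le2m$. We claim that:
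\begin{equation}\label{c:dim}
\longbox{If $b,t\in L_v$ and $h(b)<h(v)<h(t)$, then some
$z\in L_v\cap Z(b,t)$ satisfies $h(b)<h(z)<h(t)$.}
\end{equation}
As in Lemma~\ref{lem:cells}~(ii), the value of $h$ at a maximizer of
$w_v+\lambda h$ is nondecreasing in $\lambda$. So $b$ and $t$ are the
unique maximizers for some $\lambda_b<0$ and $\lambda_t>0$, and
$\lambda_b<\lambda^*<\lambda_t$. Let $z$ be the maximizer for
$\lambda^*$ with the largest value of $h$. It is the unique maximizer
for $\lambda$ slightly greater than $\lambda^*$, so $z\in L_v$ and
$h(b)\le h(z)\le h(t)$. The face maximizing $w_v+\lambda^*h$ is the
fiber over a single vertex of $\pi_{bt}(P)$, so $z\in Z(b,t)$. If
$z\in\{b,t\}$, then both $b$ and $t$ are maximizers for $\lambda^*$. In
that case $b$ is a maximizer on $[\lambda_b,\lambda^*]$ and $t$ on
$[\lambda^*,\lambda_t]$, although $v$ is the only maximizer for
$\lambda=0$. This contradiction proves (\ref{c:dim}).

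\medskip

Let $v$ be any vertex other than the two where $h$ is extreme, and start
with these two as $b$ and $t$. Take $z$ as in (\ref{c:dim}). If $z=v$,
stop. Otherwise replace $b$ or $t$ by $z$, so that $h(b)<h(v)<h(t)$
still holds, and repeat. The vertices $z$ are distinct members of $L_v$,
so we stop within $2m$ steps. Given the earlier steps, each step has at
most $2N$ outcomes, and the sequence of outcomes determines $v$. Hence
\[
n\le2+\sum_{k=1}^{2m}(2N)^k\le(2N)^{2m+1},
\]
and so $\log n\le6m\log N\le(9m)^{d-2}$.
\end{proof}

\section{Conclusion}

Problem~\ref{pb} has the answer $\Theta(\log n)$ for general,
simplicial and simple 3-polytopes, and for polytopes of bounded degree
the same order holds in every dimension $d\ge3$. We have not tried to
optimize the constants.

For polytopes of unbounded degree in dimension $d\ge4$, we have not
determined the order of magnitude. Theorem~\ref{thm:dim} and
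Corollary~\ref{co:simple} place it between $(\log n)^{1/(d-2)}$ and
$\log n$. The proof of Theorem~\ref{thm:shallow} uses the fact that two
cells bound a strip of the plane, so that a path avoiding them must
enter through one of two ends. In higher dimension such a path can
arrive from many directions, and the covering argument no longer
applies. It would be interesting to decide whether every 4-polytope
with $n$ vertices has a monotone path of size $\Omega(\log n)$.

\end{document}
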